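# Non-Hermitian Skin Effect of Spin-Orbit-Coupled Atoms in General Traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ultracold atoms with Raman spin-orbit coupling and spin-dependent loss were predicted to show a non-Hermitian skin effect that survives in realistic traps. For the full two-band model, the evidence for this robustness has been numerical. Here we prove it in every dimension, for every detuning, every nonzero Raman coupling and all unequal loss rates. If a confining trap is nondecreasing along the Raman axis beyond some plane, every eigenstate below an explicit energy threshold decays exponentially beyond that plane. The rate and the prefactor are independent of the size, shape and smoothness of the trap, and the number of such states is extensive. In a smooth one-dimensional trap of size $L$, each of them is concentrated within $O(\sqrt L)$ of an explicit point displaced by order $L$. We also solve the generalized wave vector problem of the box, where the skin effect is bipolar exactly when the magnitude of the detuning exceeds four recoil energies.

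---

*Introduction.*—In the non-Hermitian skin effect (NHSE), a macroscopic number of eigenstates accumulate at the edge of a system [1]. For a uniform one-dimensional bulk with sharp ends, the effect is described by non-Bloch band theory and spectral winding [1–3]. This description has been made rigorous for lattices [4] and extended to continuum models [5]. Ultracold atoms, however, are usually held in traps that have neither a uniform bulk nor sharp ends.

Guo, Dong, Zhang, Hu and Yang [6] predicted the NHSE in the dissipative spin-orbit-coupled Fermi gas of Ref. [7] (see also Ref. [8]). They treated the box by a generalized wave vector (GWV) theory and found skin modes numerically in several other wells. They conjectured that this robustness is a bulk-boundary correspondence valid for generic slowly varying traps. Li, Cui and Yi [9] then found displaced eigenstates numerically in three-dimensional harmonic traps, and signatures of the NHSE have since been observed with atoms [10,11].

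Analytical results for traps are more limited. A quadratic approximation to the lowest band gives the Hatano-Nelson model [11,12], where an imaginary gauge transformation handles any potential. No such transformation exists for the two-band model, whose skin depth varies from state to state. Phase-space Brillouin zones [13] use a local ansatz for slowly varying hoppings. The wave packets constructed in semiclassical theory [14] are pseudomodes, which need not be close to any eigenstate.

In this paper, we prove the robustness of the NHSE for exact eigenstates of the two-band model. The main result, Theorem 1, goes beyond the setting conjectured in Ref. [6]: the trap may be steep, discontinuous, multidimensional and nonseparable. Theorem 2 shows that it covers an extensive number of states. Theorem 3 locates these states in smooth traps, and Theorem 4 determines the skin direction in the box for all parameters. Complete proofs are given in the Supplemental Material (SM).

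*NHSE in trapped atoms.*—We use the recoil momentum $\hbar q_r$ and recoil energy $E_r$ as units. Let $\mathbf r=(x,\mathbf r_\perp)\in\mathbb R^d$, with $x$ along the Raman axis. Up to the constant $-i(\Gamma_\uparrow+\Gamma_\downarrow)/4$, the Hamiltonian of Refs. [6,7] is

$$H=(-i\partial_x-\sigma_z)^2+M\sigma_z+\omega\sigma_x+T,\qquad T=-\nabla_\perp^2+V(\mathbf r),\tag{1}$$

where

$$M=\frac\delta2-i\gamma,\qquad \gamma=\frac{\Gamma_\uparrow-\Gamma_\downarrow}{4},\qquad \omega=\frac{\Omega_R}{2}>0 .$$

Here $\delta$ is the detuning, $\Omega_R$ is the Raman coupling, and $\Gamma_{\uparrow,\downarrow}$ are the loss rates. We take $\gamma>0$. The opposite sign follows by reflecting $x$ and exchanging the spins.

The trap is a measurable function $V:\mathbb R^d\to[0,\infty]$, with $V=\infty$ describing hard walls. Eigenstates are weak solutions of $H\psi=E\psi$ for which $\psi$, $\nabla\psi$ and $\sqrt V\psi$ are square integrable. Their line density is $n(x)=\int\psi^\dagger\psi\,d\mathbf r_\perp$.

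The free bands are

$$E_\pm(k)=k^2+1\pm R,\qquad R^2=W^2+\omega^2,\qquad W=M-2k .\tag{2}$$

When $\gamma^2-\omega^2<b^2<\gamma^2$, exactly two real momenta $p_\pm$ give an energy with imaginary part $b$ (SM, Sec. SI-A). These energies are $e_\pm+ib$, with

$$p_\pm=\frac\delta4\pm\frac{ab}{2},\qquad e_\pm=p_\pm^2+1\pm\gamma a,\qquad a=\sqrt{\frac{\omega^2}{\gamma^2-b^2}-1}.\tag{3}$$

We define a threshold and an open region of the energy plane by

$$E_c(b)=e_+-\big[\max(|p_+|-1,0)\big]^2,$$

$$\mathcal D=\{E:\ \gamma^2-\omega^2<(\operatorname{Im}E)^2<\gamma^2,\ \ \operatorname{Re}E<E_c(\operatorname{Im}E)\}.\tag{4}$$

Where $|p_+|\le1$, the threshold is the upper free band itself. In all cases $E_c\ge1+\gamma a>1$.

We call a trap *rising beyond* $x_0$ if it is nondecreasing in $x$ for $x\ge x_0$ at each $\mathbf r_\perp$, and tends to $\infty$ as $x\to+\infty$ uniformly in $\mathbf r_\perp$. For $x<x_0$ we require only $V\ge0$. Examples include a box with $x_0$ at its left wall, a spherical container, and any convex confining potential that is even in $x$. The finite wells of Ref. [6] also qualify when placed inside an outer box of any size.

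**Theorem 1.** *For every compact $K\subset\mathcal D$ there are $\kappa,C>0$, depending only on $K,\delta,\omega,\gamma$, with the following property. In any dimension and any trap rising beyond $x_0$, every normalized eigenstate with $E\in K$ satisfies*

$$n(x)\le C\,e^{-2\kappa(x-x_0)}\qquad\text{for all }x\ge x_0 .\tag{5}$$

In a box, these states lie within a fixed distance of the left wall. In a symmetric single well, they vacate the right half apart from a layer of fixed thickness, although that half contains a macroscopic classically allowed region. By contrast, at $\gamma=0$ every nondegenerate eigenstate of a symmetric well has $n(x)=n(-x)$.

A skin effect requires that many eigenvalues lie in $K$. This needs a separate proof, because $H$ obeys no min-max principle.

**Theorem 2.** *(a) One compact set $K_0\subset\mathcal D$ contains all eigenvalues with $\operatorname{Re}E\le1/2$, for all traps $V\ge0$.*

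*(b) Let $V(\mathbf r)=U(\mathbf r/L)$, where $U:\mathbb R^d\to[0,\infty]$ is continuous almost everywhere, has essential infimum $0$, and satisfies $\int e^{-U}<\infty$. There is $c>0$ such that, for large $L$, at least $cL^d$ eigenvalues have $\operatorname{Re}E\le1/2$, counted with algebraic multiplicity.*

*The origin of the robustness.*—Theorem 1 follows from a weighted momentum flux that decreases along $x$. The construction belongs to the family of Rellich multiplier identities [15], with added cross terms as in hypocoercivity [16]. What is specific to Eq. (1) is a cancellation that holds for every trap.

Choose a complex $k$, with $\kappa=\operatorname{Im}k$, such that $v=E-E_-(k)$ is real. The spinor of $E_-(k)$ is $\chi=(\omega,-R-W)^T$. Since $\chi$ and $\sigma_z\chi$ form a basis, we can write without approximation

$$\psi=e^{ikx}(f+g\sigma_z)\chi,\qquad Z=(f,g)^T .$$

With primes denoting $\partial_x$, the eigenvalue equation becomes

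$$\begin{aligned}f''&=(T-v)f-2ikf'+2ig'+2Wg,\\ g''&=(T-v)g-2ikg'+2if'+2Rg.\end{aligned}\tag{6}$$

Below, $\langle\cdot,\cdot\rangle$ and the associated norm $|\cdot|$ include integration over $\mathbf r_\perp$ at fixed $x$. For a complex parameter $z$ with $|z|<1$, set

$$P=\begin{pmatrix}1&z\\ \bar z&1\end{pmatrix},\qquad \mu=-i(\bar W+\bar z\bar R),\qquad \beta=\bar R+z\bar W+i\mu k,$$

and write $\varepsilon=\operatorname{Im}z$ and $\mu_r=\operatorname{Re}\mu$. The flux is

$$\Phi=\langle Z',PZ'\rangle-\langle Z,P(T-v)Z\rangle-2\operatorname{Re}\big(\mu\langle g,g'\rangle\big)-2(\operatorname{Re}\beta)|g|^2 .\tag{7}$$

For smooth traps it obeys

$$\Phi'=-\langle Z,PV'Z\rangle-Q,\tag{8}$$

$$\begin{aligned}Q={}&4(\varepsilon-\kappa)|f'|^2-8\kappa\operatorname{Re}\big(z\langle f',g'\rangle\big)+2(\mu_r-2\varepsilon-2\kappa)|g'|^2\\&+4\operatorname{Im}\beta\,\operatorname{Im}\langle g,g'\rangle+2\big[2\operatorname{Re}(\mu R)-\mu_rv\big]|g|^2+2\mu_r\langle g,Tg\rangle .\end{aligned}\tag{9}$$

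The undifferentiated amplitude $f$ is absent from $Q$, and the trap enters $Q$ only through $\langle g,Tg\rangle\ge0$. Completing two squares gives $Q\ge c(|f'|^2+|g'|^2+|g|^2)$ with $c>0$ whenever

$$\varepsilon>|\kappa|,\qquad \rho\equiv\mu_r-2\varepsilon-2\kappa-\frac{2\kappa^2|z|^2}{\varepsilon-\kappa}>0,\qquad 2\operatorname{Re}(\mu R)-\mu_rv>\frac{(\operatorname{Im}\beta)^2}{\rho}.\tag{10}$$

These conditions involve only the free bands.

In a rising trap, $\Phi$ then decreases to zero, which bounds $\int_{x_0}^\infty|Z'|^2dx$. Thus $|Z|^2$ grows at most linearly, and the factor $e^{ikx}$ forces exponential decay. Section SII proves this without smoothness assumptions. It also shows that Eq. (10) can be met with $\kappa>0$ throughout $\mathcal D$.

The criterion gives explicit rates. For the parameters of Ref. [6], $(\delta,\omega,\gamma)=(4,9/4,18/13)$, substitution of $k=-0.9+0.05i$ and $z=0.055i$ verifies Eq. (10) for $v<0.39$. This certifies every rate below $0.05\,q_r$ near $E=-2.55+1.205i$, in every rising trap.

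*Asymptotic solutions in smooth traps.*—Applying the same identity with both signs of $\kappa$ determines where each state sits.

**Theorem 3.** *Let $d=1$ and $V(x)=U(x/L)$. Assume that $U\in C^1(\mathbb R)$, $U(0)=0$, $\xi U'(\xi)>0$ for $\xi\ne0$, $U(\pm\infty)=\infty$, and $|U'|/(1+U)$ is bounded. For every compact $K\subset\mathcal D$ there are $c,C>0$ such that, for large $L$, the following holds for each normalized eigenstate with $E\in K$. The equation*

$$V(x_E)=\operatorname{Re}E-e_-(\operatorname{Im}E)\tag{11}$$

*has a solution $x_E\le-cL$, and for all $\ell>0$,*

$$\int_{|x-x_E|>\ell}n(x)\,dx\le C\exp\!\Big(-\frac{c\,\ell^2}{L+\ell}\Big).\tag{12}$$

For the harmonic trap $V=x^2/L^2$, the center is $x_E=-L[\operatorname{Re}E-e_-(\operatorname{Im}E)]^{1/2}$. Equation (11) says that $E-V(x_E)$ lies on the free spectrum, which is also the condition that locates pseudomodes [14]. Theorem 3 shows that the true eigenstates are pinned there, on the left slope only, and that their eigenvalues keep a finite distance from the lower free band. This establishes the correspondence conjectured in Ref. [6] for smooth single wells and energies in $\mathcal D$.

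*Direction of the NHSE in a box.*—Order the four roots of $\det[H(k)-E]=0$ by decreasing imaginary part, where $H(k)$ is the free one-dimensional Hamiltonian. The asymptotic bulk states of a long box obey the GWV condition $\operatorname{Im}k_2=\operatorname{Im}k_3$ [6]. Writing $k_{2,3}=s\pm q$ with $q$ real, we find

$$q^2=\Big(1-\frac M{2s}\Big)^2+\frac{\omega^2}{4(s^2-1)},\qquad E=s^2+\frac{M^2}{4s^2}+\frac{\omega^2}{4(s^2-1)}.\tag{13}$$

A state is localized on the left if $\operatorname{Im}s>0$, and on the right if $\operatorname{Im}s<0$.

**Theorem 4.** *If $|\delta|\le4$, every GWV has $\operatorname{Im}s>0$. For any $\delta$, there are two GWV branches with $s\to\pm1$ as $q\to\infty$, on which*

$$\operatorname{Im}s=\frac{\omega^2\gamma\,(4\mp\delta)}{32\,q^4}+O(q^{-6}).\tag{14}$$

*Hence both signs of $\operatorname{Im}s$ occur if and only if $|\delta|>4$.*

Reference [6] inferred from parameter scans that $\Gamma_\uparrow>\Gamma_\downarrow$ sends all states to the left. Theorem 4 proves this for bulk states when $|\delta|\le4E_r$. Beyond that value the skin effect is bipolar in the sense of Ref. [17]. The transition point does not depend on the Raman coupling or on the size of the loss imbalance.

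*Discussions and conclusions.*—We have shown that the dissipative spin-orbit-coupled gas has an extensive skin effect in general rising traps, with constants fixed by the free bands. The proof uses no Brillouin zone, band projection or separation of variables. It therefore applies directly to three-dimensional harmonic traps such as those of Ref. [9].

The results concern single-particle eigenstates, and Theorems 1 and 3 make no claim above the threshold $E_c$. Some energy restriction is needed: by Eq. (14), the decay rate tends to zero at high energy and can have either sign. We have not shown that $E_c$ is optimal. Finding the optimal threshold and including interactions remain open problems.

---

# Supplemental Material

Throughout, $\|\cdot\|$ is the norm of $L^2(\mathbb R^d)$, and inner products are antilinear in the first argument. The positive constants $c,C$ may change from line to line.

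## SI. THE FREE SPECTRUM AND THE BOX

This section collects the algebra of the free Hamiltonian. Section SI-A finds the real wave vectors, Sec. SI-B derives Eq. (13), and Sec. SI-C proves Theorem 4.

### SI-A. Real wave vectors

Let $k$ be real and $E=k^2+1-R$, allowing either sign of $R$. Put $b=\operatorname{Im}E$ and write $R=\gamma y-ib$ with $y$ real. The imaginary and real parts of $R^2=W^2+\omega^2$ give

$$W=yb-i\gamma,\qquad(\gamma^2-b^2)(1+y^2)=\omega^2 .\tag{S1}$$

Real wave vectors therefore exist exactly when $\gamma^2-\omega^2\le b^2<\gamma^2$. The choice $y=a$ gives $(p_-,e_-)$, and $y=-a$ gives $(p_+,e_+)$.

For $a>0$ we have $R\neq0$ and $dE/dk=2k+2W/R$. Hence

$$\operatorname{Im}\frac{dE}{dk}=-\frac{2y(\gamma^2-b^2)}{|R|^2},\tag{S2}$$

which is negative at $p_-$ and positive at $p_+$.

### SI-B. Factorization of the characteristic polynomial

The characteristic polynomial is

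$$F(k,E)=k^4-2(1+E)k^2+4Mk+(1-E)^2-M^2-\omega^2 .$$

Write any two of its roots as $s\pm q$, with $q$ complex for the moment. The other two are then of the form $-s\pm\tilde q$. Matching the coefficients of $k$ and $k^2$ gives $s\ne0$ and

$$\tilde q^2=q^2+\frac{2M}s,\qquad E=s^2+q^2-1+\frac Ms .\tag{S3}$$

The constant term gives

$$(s^2-1)\big[4(s^2-E)+M^2/s^2\big]+\omega^2=0 .$$

Together with Eq. (S3), this yields Eq. (13). Conversely, every solution of Eq. (13) gives such a factorization.

### SI-C. Proof of Theorem 4

Let $|\delta|\le4$. Move $E$ from left to right along a line $\operatorname{Im}E=b$ with $b^2\ne\gamma^2-\omega^2$, and count the roots in the open lower half plane. Far to the left there are two, because $k\sim\pm i\sqrt{-E}$. The count can change only at the real roots found in Sec. SI-A. When these exist,

$$e_+-e_-=a\,(2\gamma+\delta b/2)>0,$$

so $e_-$ is reached first. By Eq. (S2), one root crosses upward at $e_-$ and one crosses downward at $e_+$.

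The count therefore never exceeds two. By continuity of the roots, this also holds on the omitted lines. A GWV with $\operatorname{Im}s<0$ would require three roots in the lower half plane, so $\operatorname{Im}s\ge0$.

If $s$ and $q$ were both real, Eq. (13) would make $(1-M/2s)^2$ real. Since $\gamma\ne0$, this forces $s=\delta/4$. Equation (S3) then gives $|b|=\gamma/|s|\ge\gamma$, contradicting Eq. (S1). Thus $\operatorname{Im}s>0$.

For arbitrary $\delta$, rewrite Eq. (13) as

$$s^2=1+\frac{\omega^2}{4\,[q^2-(1-M/2s)^2]}.$$

The implicit function theorem in the variable $q^{-2}$ gives solutions near $s=\pm1$, with

$$s^2=1+\frac{\omega^2}{4q^2}+\frac{\omega^2(1\mp M/2)^2}{4q^4}+O(q^{-6}).$$

Since $\operatorname{Im}[(1\mp M/2)^2]=\pm\gamma(1\mp\delta/4)$, Eq. (14) follows.

By Eq. (S3), the two remaining roots have imaginary parts $\gamma/q+O(q^{-3})$ and $-\gamma/q+O(q^{-3})$. So $s\pm q$ is the middle pair for large real $q$, and both branches are GWVs. ∎

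## SII. THE FLUX INEQUALITY

This section proves Theorem 1. We derive the flux identity in Sec. SII-A, extend it to nonsmooth traps in Sec. SII-B, verify positivity in Sec. SII-C, and obtain the decay in Sec. SII-D.

### SII-A. Derivation of the identity

Put $B=W\sigma_z+\omega\sigma_x$. Then

$$e^{-ikx}(H-E)e^{ikx}=-\partial_x^2-2i(k-\sigma_z)\partial_x+(T-v)+(B+R).$$

We have $(B+R)\chi=0$. The anticommutator $\{B,\sigma_z\}=2W$ gives

$$(B+R)\sigma_z\chi=2W\chi+2R\sigma_z\chi .$$

Both components of $\chi$ are nonzero, since $(R+W)(R-W)=\omega^2$. Comparing the coefficients of $\chi$ and $\sigma_z\chi$ proves Eq. (6).

Write Eq. (6) as $Z''=(T-v)Z+N$, and let $\Pi$ denote the first two terms of Eq. (7). Differentiation gives

$$\Pi'=-\langle Z,PV'Z\rangle+2\operatorname{Re}\langle Z',PN\rangle,$$

where

$$\begin{aligned}2\operatorname{Re}\langle Z',PN\rangle={}&4\kappa\langle Z',PZ'\rangle-4\varepsilon\big(|f'|^2-|g'|^2\big)\\&+4\operatorname{Re}\big(i\mu\langle g,f'\rangle\big)+4\operatorname{Re}\big[(\bar R+z\bar W)\langle g,g'\rangle\big].\end{aligned}\tag{S4}$$

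The second line of Eq. (6) gives

$$\langle g,g'\rangle'=|g'|^2+\langle g,(T-v)g\rangle-2ik\langle g,g'\rangle+2i\langle g,f'\rangle+2R|g|^2 .\tag{S5}$$

Multiply Eq. (S5) by $2\mu$, take the real part, and subtract it from Eq. (S4). The terms containing $\langle g,f'\rangle$ cancel. Those containing $\langle g,g'\rangle$ add up to

$$4\operatorname{Re}\big(\beta\langle g,g'\rangle\big)=2(\operatorname{Re}\beta)\big(|g|^2\big)'-4\operatorname{Im}\beta\,\operatorname{Im}\langle g,g'\rangle .$$

The last term of Eq. (7) removes the total derivative, leaving Eqs. (8) and (9).

### SII-B. Nonsmooth traps and hard walls

We show that every trap rising beyond $x_0$ satisfies

$$\Phi'\le-Q\quad\text{in the sense of distributions on }(x_0,\infty).\tag{S6}$$

All brackets containing $T$ are understood as quadratic forms.

Let $\eta(x)\ge0$ be smooth with compact support in $(x_0,\infty)$, and put $Z_h(x)=Z(x+h)$ for $h>0$. Because $V(x,\mathbf r_\perp)\le V(x+h,\mathbf r_\perp)$, the function $\eta P(Z_h-Z)/h$ has finite energy. It is therefore an admissible test function for Eq. (6).

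Define $\Lambda(x)=\langle Z',PZ'\rangle+\langle Z,PTZ\rangle$. Convexity of nonnegative quadratic forms, followed by the monotonicity of $V$, gives

$$2\operatorname{Re}\big[\langle Z_h'-Z',PZ'\rangle+\langle Z_h-Z,PTZ\rangle\big]\le\Lambda(x+h)-\Lambda(x).$$

Insert this bound into twice the real part of the tested equation and let $h\to0$. Since $(Z_h-Z)/h\to Z'$ in $L^2$ on bounded intervals of $x$,

$$0\le\int\eta'\big[2\langle Z',PZ'\rangle-\Lambda+v\langle Z,PZ\rangle\big]dx+2\int\eta\operatorname{Re}\langle Z',PN\rangle\,dx .$$

The square bracket equals $\Pi$, so $\Pi'\le2\operatorname{Re}\langle Z',PN\rangle$.

Equation (S5) holds in distributions, by testing with $\eta g$. The algebra of Sec. SII-A now gives Eq. (S6).

### SII-C. Positivity throughout $\mathcal D$

Fix $E\in\mathcal D$ and put $b=\operatorname{Im}E$. First take $k=p_-$ and a real $z\in(-1,1)$. Then $W=ab-i\gamma$, $R=\gamma a-ib$ and $v=\operatorname{Re}E-e_-$.

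The number $\lambda=-(b+z\gamma)/(\gamma+zb)$ runs through $(-1,1)$ as $z$ does. Substitution gives

$$\mu_r=\gamma+zb>0,\qquad\operatorname{Re}(\mu R)=a(\gamma^2-b^2)=\mu_r\,a(\gamma+\lambda b),\qquad\operatorname{Im}\beta=\mu_r(p_--\lambda).$$

The inequality

$$2\operatorname{Re}(\mu R)-\mu_rv>(\operatorname{Im}\beta)^2/\mu_r\tag{S7}$$

therefore reads $v<2a(\gamma+\lambda b)-(p_--\lambda)^2$. Using $p_+=p_-+ab$, this becomes

$$\operatorname{Re}E<1+\gamma a+2\lambda p_+-\lambda^2=e_+-(p_+-\lambda)^2 .$$

The supremum of the right side over $|\lambda|<1$ is $E_c(b)$. So Eq. (S7) holds for some real $z$. Adding a small positive imaginary part to $z$ makes all three conditions in Eq. (10) hold at $\kappa=0$.

By Eq. (S2) and the implicit function theorem, there is a smooth curve $k(\kappa)$ through $p_-$ with

$$\operatorname{Im}k(\kappa)=\kappa,\qquad \operatorname{Im}E_-(k(\kappa))=b.$$

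Along this curve $v_\kappa=E-E_-(k(\kappa))$ is real. Differentiating the two constraints gives

$$\frac{dv_\kappa}{d\kappa}=\frac{|dE_-/dk|^2}{\operatorname{Im}(dE_-/dk)}<0 .\tag{S8}$$

The strict inequalities (10) persist for small $|\kappa|$ and for nearby $E$. Cover the compact set $K$ by finitely many such neighborhoods. We obtain $\kappa_0>0$ such that, for all $E\in K$ and $|\kappa|\le\kappa_0$,

$$Q\ge c\big(|f'|^2+|g'|^2+|g|^2\big),\qquad\frac{dv_\kappa}{d\kappa}\le-c,\qquad c|Z|^2\le e^{2\kappa x}n(x)\le C|Z|^2 .\tag{S9}$$

None of these constants depends on $V$ or $d$.

### SII-D. Proof of Theorem 1

Set $x_0=0$. We first need the standard weighted energy estimate [18]. Let $u(x)$ be real, bounded and Lipschitz. Testing $H\psi=E\psi$ with $e^{2u}\psi$ and taking the real part gives

$$\|(\partial_x-i\sigma_z)e^u\psi\|^2+\int e^{2u}\langle\psi,T\psi\rangle dx\le\big(|E|+|M|+\omega+\sup|u'|^2\big)\|e^u\psi\|^2 .\tag{S10}$$

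Choose $u=\kappa_0\min(\max(x,0),j)$. Since $V\to\infty$ uniformly as $x\to+\infty$, the contribution of large $x$ on the right is absorbed by the potential term on the left, uniformly in $j$. Letting $j\to\infty$ shows that $\Phi$ is integrable on $(0,\infty)$ for $|\kappa|\le\kappa_0$. We use only the finiteness of this integral, so its dependence on the trap plays no role.

Take $\kappa=\kappa_0$. By Eqs. (S6) and (S9), $\Phi$ is nonincreasing. Being integrable, it tends to zero. Hence for almost every $x_1>0$,

$$c\int_{x_1}^\infty|Z'|^2dx\le\Phi(x_1)\le C\big(|Z(x_1)|^2+|Z'(x_1)|^2\big).$$

The upper bound is independent of the trap because $-\langle Z,PTZ\rangle\le0$.

Average over $x_1\in(0,1)$, and apply the Cauchy-Schwarz inequality to $Z(x)=Z(x_1)+\int_{x_1}^xZ'$. The result is

$$n(x)\le C(1+x)\,e^{-2\kappa_0x}\int_0^1\big(|\psi|^2+|\psi'|^2\big)dx_1,\qquad x\ge0 .\tag{S11}$$

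For a normalized state, Eq. (S10) with $u=0$ bounds the last integral by a constant. This proves Eq. (5) for any $0<\kappa<\kappa_0$. The same argument applies to any pair $(k,z)$ satisfying Eq. (10) with $\operatorname{Im}k>0$. ∎

## SIII. THE NUMBER OF SKIN MODES

This section proves Theorem 2. Part (a) is treated in Sec. SIII-A. For part (b), Sec. SIII-B bounds the free heat trace from below, and Sec. SIII-C converts this bound into an eigenvalue count.

### SIII-A. Location of the low eigenvalues

Both spin components of an eigenstate are nonzero, because $\omega\ne0$. Let $\phi_\uparrow,\phi_\downarrow$ be the separately normalized components, and put $r=\|\psi_\downarrow\|/\|\psi_\uparrow\|$. Write their overlap as $\int\bar\phi_\uparrow\phi_\downarrow=o_1+io_2$.

With $\hat k=-i\partial_x$, let $A_\uparrow$ be the expectation of $(\hat k-1)^2+T$ in $\phi_\uparrow$, and $A_\downarrow$ that of $(\hat k+1)^2+T$ in $\phi_\downarrow$. The two component equations give

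$$A_\uparrow=E-M-\omega r(o_1+io_2),\qquad A_\downarrow=E+M-\frac\omega r(o_1-io_2).\tag{S12}$$

Their imaginary parts are $\gamma+b=\omega ro_2$ and $\gamma-b=\omega o_2/r$. Hence $0<o_2\le1$ and

$$r^2=\frac{\gamma+b}{\gamma-b},\qquad\gamma^2-b^2=\omega^2o_2^2 .$$

Assume $\operatorname{Re}E\le1/2$. Then $E$ is bounded, since $\operatorname{Re}E\ge-|M|-\omega$.

Pairing the spin-up equation with $\phi_\downarrow$ gives

$$\omega r\le C\sqrt{(1+A_\uparrow)(1+A_\downarrow)}.$$

If $r\ge1$, Eq. (S12) gives $A_\uparrow\le Cr$ and $A_\downarrow\le C$, so $r\le C$. Exchanging the spins bounds $1/r$. Thus $A_{\uparrow,\downarrow}$ are bounded and $b$ stays away from $\pm\gamma$, uniformly in $V$.

Suppose that $o_2\to1$ along a sequence of traps and eigenstates. Then $o_1\to0$ and $\|\phi_\downarrow-i\phi_\uparrow\|\to0$. The kinetic energies are bounded, so $\langle\hat k\rangle_\uparrow-\langle\hat k\rangle_\downarrow\to0$. It follows that

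$$A_\uparrow+A_\downarrow\ge2-2\langle\hat k\rangle_\uparrow+2\langle\hat k\rangle_\downarrow=2-o(1).$$

But Eq. (S12) gives $A_\uparrow+A_\downarrow=2\operatorname{Re}E+o(1)\le1+o(1)$, a contradiction.

So $b^2$ also stays away from $\gamma^2-\omega^2$. Since $E_c>1$, part (a) follows.

### SIII-B. A lower bound on the free heat trace

Define

$$\Theta(t)=\int\frac{dk}{2\pi}\operatorname{tr}e^{-tH(k)}=\int\frac{dk}{\pi}\,e^{-t(k^2+1)}\cosh\!\Big(t\sqrt{(M-2k)^2+\omega^2}\Big).$$

The integrand oscillates, so cancellations must be excluded.

**Lemma.** *There are arbitrarily large $t$ with $|\Theta(t)|>e^{-t/4}$.*

*Proof for $\delta\ne0$.* The function $\Theta$ is even in $M$, so we may work in the half plane $\operatorname{Re}M>0$. We use the classical argument of Pólya, de Bruijn, Lee and Yang [19].

Let $Y$ be a nonconstant polynomial with only imaginary zeros, and let $h>0$. Then $|Y(M+h)|>|Y(M-h)|$ for $\operatorname{Re}M>0$, with the reverse inequality for $\operatorname{Re}M<0$. So $Y(M+h)+Y(M-h)$ again has only imaginary zeros.

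By the product formula for $\cosh$, the function $\cosh(t\sqrt{M^2+\omega^2})$ is a locally uniform limit of such polynomials. Its Gaussian average is a limit of repeated two-point averages, so $\Theta$ is also such a limit. Hurwitz's theorem gives $\Theta\ne0$ in the right half plane. There we also have $\operatorname{Re}\partial_M\ln\Theta\ge0$, as for each approximating polynomial.

The analytic functions $\Theta^{1/t}$ are locally bounded in $M$, uniformly for $t\ge1$. For real $M>0$, Laplace's method shows that they converge to $\exp[-\min_kE_-(k)]$. By the theorems of Vitali and Hurwitz, they converge throughout the half plane to $e^{-\mathcal E(M)}$, with $\mathcal E$ analytic. The derivative $s=d\mathcal E/dM$ satisfies $\operatorname{Re}s\le0$.

For real $M>0$, put $W=\omega\sinh\varphi$ at a minimizing $k$. Stationarity gives $s=k=-\tanh\varphi$, and therefore

$$M=\omega\sinh\varphi-2\tanh\varphi,\qquad\mathcal E=2-\operatorname{sech}^2\varphi-\omega\cosh\varphi .\tag{S13}$$

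In particular $(M-2s)^2(1-s^2)=\omega^2s^2$, and this identity continues to the half plane. It excludes $s=0$ and $s=-1$. It also excludes real $s<-1$, which would force $\operatorname{Re}M=2s<0$. The maximum principle gives $\operatorname{Re}s<0$.

Thus $\varphi=\operatorname{artanh}(-s)=\alpha+i\vartheta$ is analytic in $M$, with $\alpha>0$ and $|\vartheta|<\pi/2$, and Eq. (S13) holds throughout the half plane.

Put $D=|\cosh\varphi|^2=\cosh^2\alpha-\sin^2\vartheta\ge\sinh^2\alpha$. The condition $\operatorname{Re}M>0$ reads $\omega\cos\vartheta>2\cosh\alpha/D$. Consequently,

$$\operatorname{Re}(\omega\cosh\varphi)>2+\frac{2\sin^2\vartheta}{D},\qquad\operatorname{Re}\operatorname{sech}^2\varphi=\frac{D-2\sinh^2\alpha\,\sin^2\vartheta}{D^2}\ge\frac{1-2\sin^2\vartheta}{D}.$$

These inequalities give $\operatorname{Re}\mathcal E<-1/D<0$. Hence $|\Theta(t)|\to\infty$.

*Proof for $\delta=0$.* Suppose the lemma fails. Then $G(E)=\int_0^\infty e^{tE}\Theta(t)\,dt$ is analytic for $\operatorname{Re}E<1/4$. For very negative $\operatorname{Re}E$, the residue theorem gives

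$$G(E)=-\int\frac{dk}{2\pi}\frac{\partial_EF}{F}=2i\,\frac{dS}{dE},$$

where $S(E)$ is half the sum of the two roots in the upper half plane.

It follows that $S$ continues analytically to $\operatorname{Re}E<1/4$. By Sec. SI-B it satisfies $E=J(S)$, where $J$ is the rational function in the second part of Eq. (13). Differentiating gives $J'(S)\,dS/dE=1$, so $S$ is a simple root of $J(S)=E$.

For large $|E|$ in this half plane, $S$ is the root $i\sqrt{-E}+O(|E|^{-3/2})$, which depends analytically on $M$. On the remaining compact part of $\operatorname{Re}E\le1/8$, the simple root persists under small changes of $M$ by the implicit function theorem.

For a nearby $M$ with $\operatorname{Re}M>0$, the function $G$ therefore continues to $\operatorname{Re}E\le1/8$, with

$$G(E)=(1-E)^{-1/2}+O(|E|^{-3/2}).$$

The first term is the transform of $e^{-t}/\sqrt{\pi t}$. Inverting the remainder along $\operatorname{Re}E=1/8$ gives $\Theta(t)=O(e^{-t/8})$. This contradicts the case $\delta\ne0$. ∎

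### SIII-C. Proof of Theorem 2(b)

Conjugation by $e^{i\sigma_zx}$ turns $H$ into $-\nabla^2+V+\mathcal B(x)$, where

$$\mathcal B(x)=e^{-i\sigma_zx}(M\sigma_z+\omega\sigma_x)e^{i\sigma_zx}.$$

By the Feynman-Kac formula [20], its heat kernel is bounded by $e^{t(|M|+\omega)}$ times that of $-\nabla^2+V$. The sum of the squared moduli of the eigenvalues of a Hilbert-Schmidt operator is at most its squared Hilbert-Schmidt norm [20]. Therefore

$$\sum_je^{-\operatorname{Re}E_j}\le\|e^{-H/2}\|_{\rm HS}^2\le C\int e^{-V}\le CL^d .\tag{S14}$$

For $t\ge1$, the operator $e^{-tH}$ is trace class. Lidskii's theorem and the Feynman-Kac formula give

$$\sum_je^{-tE_j}=\frac{L^d}{(4\pi t)^{d/2}}\;\mathbb E_w\Big[\mathcal S(w)\int d\boldsymbol\xi\;e^{-\int_0^tU(\boldsymbol\xi+w_\tau/L)\,d\tau}\Big].$$

Here $w$ is a closed Brownian bridge, and $\mathcal S(w)$ is the trace of the time-ordered exponential of $-\mathcal B$ along it. This factor is bounded and independent of $L$. It is also independent of the starting point, because a translation conjugates $\mathcal B$ by a constant matrix.

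By Jensen's inequality, the $\boldsymbol\xi$ integral is at most $\int e^{-tU}$. By Fatou's lemma and the almost everywhere continuity of $U$, it converges to that value. Dominated convergence now gives

$$\lim_{L\to\infty}L^{-d}\sum_je^{-tE_j}=(4\pi t)^{-(d-1)/2}\,\Theta(t)\int e^{-tU}.\tag{S15}$$

Since the essential infimum of $U$ is zero, $\int e^{-tU}\ge ce^{-t/8}$. At the times supplied by the lemma, the modulus of Eq. (S15) is thus at least $c\,t^{-(d-1)/2}e^{-3t/8}$.

By Eq. (S14), eigenvalues with $\operatorname{Re}E_j>1/2$ contribute at most $Ce^{-(t-1)/2}$ to the normalized sum. Fix one of these times so large that this is less than half of the lower bound. The remaining eigenvalues must then contribute at least $cL^d$ in modulus to the full sum. Each contributes at most $e^{t(|M|+\omega)}$, so their number is at least a positive constant times $L^d$. ∎

## SIV. EIGENSTATES IN SMOOTH TRAPS

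This section proves Theorem 3. In Sec. SIV-A we locate the tilted density $e^{2\kappa x}n(x)$. In Sec. SIV-B we compare different tilts to obtain the displacement and the tails.

### SIV-A. Concentration of the tilted density

Here $V\in C^1$, so Eq. (8) holds classically. The trap diverges at both ends, so Eq. (S10) extends to $u=\kappa x$. For $|\kappa|\le\kappa_0$ it gives

$$\|Z'\|^2+\int V|Z|^2dx\le C\|Z\|^2<\infty.\tag{S16}$$

Integrate Eq. (8) over the line. Using $|V'|\le C(1+V)/L$ with Eqs. (S9) and (S16), we find

$$\|f'\|^2+\|g'\|^2+\|g\|^2\le\frac CL\|Z\|^2 .\tag{S17}$$

Put $y=V-v_\kappa$ and $\theta=y/\sqrt{1+y^2}$. Then $|\theta|\le1$, $y\theta\ge\theta^2$ and $|\theta'|\le C/L$. Multiplying the first line of Eq. (6) by $\theta\bar f$ and integrating by parts gives

$$\|\theta f\|^2\le\|f'\|^2+\frac CL\|f\|\,\|f'\|+C\|\theta f\|\big(\|f'\|+\|g'\|+\|g\|\big).$$

With Eq. (S17), this implies $\|\theta Z\|^2\le(C/L)\|Z\|^2$. By Chebyshev's inequality, for large $L$ at least three quarters of the weight of $e^{2\kappa x}n(x)$ lies in

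$$I_\kappa=\{x:\ |V(x)-v_\kappa|\le C/\sqrt L\}.$$

### SIV-B. Proof of Theorem 3

The set $I_{\kappa_0}$ is nonempty and $V\ge0$, so $v_{\kappa_0}\ge-C/\sqrt L$. Since $dv_\kappa/d\kappa\le-c$, it follows for large $L$ that

$$v_\kappa\ge c>0\qquad\text{for }|\kappa|\le\kappa_0/2 .$$

The value $v_0$ is the right side of Eq. (11). Hence $x_E$ exists and $x_E\le-cL$.

For these $\kappa$, the set $I_\kappa$ consists of one interval on each slope, because $U'$ does not vanish away from the origin. Each interval has length $O(\sqrt L)$ and lies at distance at least $cL$ from the origin.

By Eq. (S16), the integral on the right of Eq. (S11) is at most $C\int e^{2\kappa x}n\,dx$. Since $\kappa\le\kappa_0/2$, Eq. (S11) shows that the right interval carries an exponentially small fraction of the tilted weight. Also $|v_\kappa-v_0|\le C|\kappa|$. So for some constant $C_1$, at least half of the tilted weight lies in

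$$|x-x_E|\le C_1\big(|\kappa|L+\sqrt L\big).$$

Let $\ell\ge4C_1\sqrt L$ and choose $\kappa=\min\{\ell/(4C_1L),\,\kappa_0/2\}$. At least half of the tilted weight then lies to the left of $x_*=x_E+\ell/2$. Therefore

$$\int_{x_E+\ell}^\infty n\,dx\le e^{-2\kappa(x_E+\ell)}\int_{x_*}^\infty e^{2\kappa x}n\,dx\le e^{-2\kappa(x_E+\ell)}\int_{-\infty}^{x_*}e^{2\kappa x}n\,dx\le e^{-\kappa\ell}.$$

The opposite sign of $\kappa$ bounds the left tail in the same way. Since $|\kappa|\ell\ge c\,\ell^2/(L+\ell)$, Eq. (12) follows. For $\ell<4C_1\sqrt L$, it holds after increasing $C$. ∎
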